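\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\too}{\twoheadrightarrow}

\begin{document}

\title{On the word problem for Krammer's CI monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Krammer's CI monoids, the asymmetric analogues of Coxeter
monoids in which the two sides of a braid relation may differ in length
by one. For an arbitrary CI monoid we construct a canonical form,
describe all words of minimal length, and prove an analogue of the
Matsumoto--Tits theorem. In particular, we show that the word problem of
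every CI monoid is solvable in polynomial time. We also describe the
parabolic submonoids and the generators which fix a given element.
Finally, we show that Krammer's linear representation need not be
faithful.
\end{abstract}

\section{Introduction}\label{s1}

For two letters $a,b$ denote by $[a,b;k]$ the alternating word
$abab\cdots$ of length $k$. In \cite{Kr} Krammer classified the monoids,
generated by two incomparable idempotents, in which left divisibility is
a lattice order. Besides the Coxeter monoids of rank two, given by
$[a,b;k]=[b,a;k]$, he found one more series, given by
\begin{equation}\label{eq1}
[a,b;k]=[a,b;k+1]=[b,a;k+1].
\end{equation}

This led him to the following definition. Let $S$ be a finite set. A
{\em CI matrix} is a map $m:S\times S\to\{1,2,\dots,\infty\}$ such that
$m(a,b)=1$ exactly when $a=b$, and such that $m(a,b)$ and $m(b,a)$
either are both infinite or differ by at most one. The corresponding
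{\em CI monoid} is
\begin{multline}\label{eq2}
M=\langle S:\ a^2=a;\\
[a,b;m(a,b)]=[a,b;m(a,b)+1]=[b,a;m(b,a)]\rangle,
\end{multline}
where the relations in the second line are imposed for all $a\neq b$
with $m(a,b)<\infty$.

The word problem for $M$ has been solved in the literature for several
families of matrices. If $m$ is symmetric, then $M$ is a Coxeter (or
$0$-Hecke) monoid, and the solution comes from the Matsumoto--Tits
theorem, see \cite{BB,Ts}. If $\min(m(a,b),m(b,a))=2$ for all $a\neq b$,
then $M$ is the Hecke--Kiselman monoid of an oriented graph, see
\cite{GM}. Here a canonical form was found in \cite{KM} for Kiselman's
semigroup and in \cite{AD,MO} for all oriented graphs, see also
\cite{Le}. Krammer himself solved the word problem for the monoid $M_n$,
which arises in Garside theory and is given by $S=\{x_1,\dots,x_n\}$ and
\begin{equation}\label{eq3}
m(x_i,x_{i+1})=3,\quad m(x_{i+1},x_i)=4,\quad
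m(x_i,x_j)=2\ \text{ for }|i-j|>1.
\end{equation}
He also considered the Artin-type companions of CI monoids, called AI
monoids. He showed that these can violate the cube condition, on which
the usual treatment of Artin monoids rests, and for this class confined
himself to the same series \eqref{eq3}.

In this paper we solve the word problem for {\em every} CI matrix. Thus
we allow relations \eqref{eq1} of arbitrary lengths and directions,
mixed with braid relations of arbitrary lengths and with pairs of
unrelated generators. We prove that any two shortest words for an
element of $M$ are connected by the symmetric braid relations alone, and
we give a criterion for a word to be shortest (Section~\ref{s5}). This
yields a polynomial time algorithm (Section~\ref{s6}). The preparatory
work occupies Sections~\ref{s2}--\ref{s4}. In Section~\ref{s7} we
answer, in the negative, the question from \cite{Kr} whether the linear
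representation of $M$ constructed there is always faithful.

As in \cite{KM,AD}, the canonical form is obtained by deleting letters,
and its uniqueness is proved by a confluence argument in the sense of
\cite{Ne}. In those papers a letter is deleted because of another
occurrence of the same letter. In a general CI monoid a letter has to be
carried through a sequence of alternating factors, changing its name on
the way, and these factors may become visible only after braid moves.
The main tool for controlling this is Proposition~\ref{pkey}.

\section{Moves and the Coxeter group of $M$}\label{s2}

We call a pair of different letters $a,b$ {\em symmetric} if
$m(a,b)=m(b,a)<\infty$, and {\em directed} if $m(a,b)\neq m(b,a)$. By a
{\em move} we mean an ordered pair of words
\begin{displaymath}
[b,a;k]\Rightarrow[a,b;k],\qquad\text{where }a\neq b,\quad
k=m(a,b)\leq m(b,a),\quad k<\infty .
\end{displaymath}
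A symmetric pair has two moves, which are inverse to each other. These
are the {\em braid moves}. A directed pair has exactly one move, and the
other pairs have none. Every move can be written in both of the forms
\begin{displaymath}
s\rho\Rightarrow\rho s'\qquad\text{and}\qquad
\sigma t\Rightarrow t'\sigma,
\end{displaymath}
where $s,s',t,t'$ are letters, $\rho=[a,b;k-1]$ and $\sigma=[b,a;k-1]$.
Note that $s'$ differs from the last letter of $\rho$. Note also that
$s'=s$ if $k=2$, and that $s$ is the second letter of $\rho$ if
$k\geq3$. The presentation \eqref{eq2} is equivalent to the one which
consists of the relations $a^2=a$, the braid relations of the symmetric
pairs, and the relations
\begin{equation}\label{eq4}
s\rho s'=\rho s',\qquad t'\sigma t=t'\sigma\qquad\text{for all moves.}
\end{equation}
Reversing all words turns the moves of $m$ into the moves of another CI
matrix. Hence every statement below has a left-right {\em dual}.

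Let $W$ be the Coxeter group generated by $S$ in which $ab$ has order
$m(a,b)$ if the pair $\{a,b\}$ is symmetric, and {\em infinite} order
for all other pairs. We denote by $\ell$ the length function, by $\leq$
the Bruhat order, and by $D_L(w)$ and $D_R(w)$ the sets of left and
right descents of $w$. We write $x\cdot y$ for the product $xy$ to
indicate that $\ell(xy)=\ell(x)+\ell(y)$. A reduced word and the element
of $W$ it represents are denoted by the same symbol. We will use the
following standard facts, see \cite{BB,Ts}.

\begin{enumerate}[(C1)]
\item Any two reduced words for $w$ are connected by braid moves.
\item If $e\in D_L(w)$, then any reduced word for $w$ can be written as
$ufv$ with $f\in S$ and $eu=uf$. Thus $uv$ is a reduced word for $ew$.
\item If $a\neq b$ both belong to $D_L(w)$, then $\{a,b\}$ is symmetric
and $w=[a,b;m(a,b)]\cdot y$ for some $y$. In particular,
$b\in D_L(aw)$. If neither $a$ nor $b$ belongs to $D_L(w)$, then
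$hw=h\cdot w$ for all $h\in\langle a,b\rangle$.
\item The monoid presented by the relations $a^2=a$ and the braid
relations of $W$ is $(W,*)$, where $s*w$ is the longer of $w$ and $sw$.
The element $x*y$ can be written both as $x\cdot y'$ and as
$x'\cdot y$. The product $*$ is monotone with respect to $\leq$ in both
arguments.
\end{enumerate}

Thus $M$ is the quotient of $(W,*)$ by the relations \eqref{eq4}. We
denote the quotient map by $\varphi$.

\section{Absorbed generators}\label{s3}

Let $w\in W$ and $s\in S$. A {\em chain} for $s$ in $w$ is a reduced
word for $w$ of the form
\begin{equation}\label{eq5}
\rho_1\rho_2\cdots\rho_n\,s_n\,z,\qquad n\geq0,
\end{equation}
where $s_0=s$ and $s_{i-1}\rho_i\Rightarrow\rho_is_i$ is a move for
$i=1,\dots,n$. Let $L(w)$ be the set of all $s$ which have a chain in
$w$. Dually, $t\in R(w)$ if $w$ has a reduced word
$z\,t_n\,\sigma_n\cdots\sigma_1$, where $t_0=t$ and all
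$\sigma_it_{i-1}\Rightarrow t_i\sigma_i$ are moves. By (C4) we have
\begin{equation}\label{eq6}
D_L(w)\subset L(w)\subset L(w*v)\qquad\text{for all }v\in W.
\end{equation}

We will need the following well-known decomposition into elementary
conjugations, which goes back to \cite{De}.

\begin{lemma}\label{lribbon}
Let $s,t\in S$ and $u\in W$ be such that $s\cdot u=u\cdot t$.
\begin{enumerate}[(i)]
\item\label{lribbon.1} If $e\in D_L(u)$, then $\{s,e\}$ is symmetric and
for its move $s\rho\Rightarrow\rho s'$ we have $u=\rho\cdot u'$ and
$s'\cdot u'=u'\cdot t$ for some $u'$.
\item\label{lribbon.2} If $w=u\cdot y$ and $t\in L(y)$, then
$s\in L(w)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The letters $s$ and $e$ are different left descents of $u\cdot t$. By
(C3) we have $s\cdot u=s\rho\cdot u'=\rho s'\cdot u'$ for some $u'$,
which gives \eqref{lribbon.1}. Now \eqref{lribbon.2} follows by
induction on $\ell(u)$.
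\end{proof}

A chain is a very special reduced word. The next statement tells us what
can be seen of it from the other reduced words.

\begin{proposition}\label{pkey}
Let $s\in L(w)$ and $e\in D_L(w)$, $e\neq s$.
\begin{enumerate}[(i)]
\item\label{pkey.1} We have $s\in L(ew)$.
\item\label{pkey.2} The pair $\{s,e\}$ has a move of the form
$s\rho\Rightarrow\rho s'$.
\item\label{pkey.3} If, moreover, $s\in D_L(ew)$, then for this move we
have $w=\rho\cdot y$ with $s'\in L(y)$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $s\in D_L(w)$, all three statements follow from (C3). So we assume
that $s\notin D_L(w)$ and fix a chain \eqref{eq5} with the least
possible $n$. Then $n\geq1$. First we observe that
\begin{equation}\label{eq7}
s_j\notin D_R(\rho_1\cdots\rho_j)\qquad\text{for }j=0,\dots,n.
\end{equation}
This is clear for $j=0$. If it fails for some $j>0$, then $s_j$ and the
last letter of $\rho_j$ are two different right descents. By the dual of
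(C3), the element $\rho_1\cdots\rho_j$ then ends with $s_{j-1}\rho_j$,
so \eqref{eq7} fails for $j-1$ as well. This proves \eqref{eq7}.

By (C2), a reduced word for $ew$ is obtained from \eqref{eq5} by erasing
one letter, $f$. If $f$ lies in $z$, what remains is a chain for $s$.
The same is true if $f$ is the first letter of some $\rho_i$. Indeed, in
this case either $\rho_i=f$ and $s_{i-1}=s_i$, or the next letter is
$s_{i-1}$. Since the remaining word is reduced, $f$ is not an inner
letter of any $\rho_i$.

Two possibilities are left: $f$ is the last letter of some $\rho_i$ of
length at least two, or $f$ is the letter $s_n$, in which case we set
$i=n$. In both cases the prefix $u$ preceding $f$ ends with the other
letter of the pair of the $i$-th move. As $u\cdot f=e\cdot u$, both
letters of this pair are right descents of $uf$. Hence the pair is
symmetric and $uf$ ends with $s_{i-1}\rho_i=\rho_is_i$. In the first
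case this gives $s_{i-1}\in D_R(\rho_1\cdots\rho_{i-1})$, contrary to
\eqref{eq7}. In the second case we can replace $\rho_ns_n$ by
$s_{n-1}\rho_n$, contrary to the minimality of $n$. This proves
\eqref{pkey.1}.

Let $r$ be the first letter of $\rho_1$. If $r=e$, then \eqref{pkey.2}
and \eqref{pkey.3} hold with $\rho=\rho_1$. So let $r\neq e$. Then
$s\in L(rw)$ by \eqref{pkey.1} and $e\in D_L(rw)$ by (C3). Hence
\eqref{pkey.2} follows by induction on $\ell(w)$.

Next we prove \eqref{pkey.3} for a directed pair $\{s,e\}$, again by
induction on $\ell(w)$. No element has both $s$ and $e$ as left
descents. The letters $r$ and $s$ belong to $D_L(ew)$, so $\{r,s\}$ is
symmetric and $s\in D_L(rew)$. Since $e\in D_L(rw)$, we have
$s\notin D_L(rw)$. Thus $\rho_1=r$, that is $r$ commutes with $s$. Since
$s\in D_L(rew)$, we have $e\notin D_L(rew)$. As $w$ begins with
$[e,r;m(e,r)]$, it follows that $r$ commutes with $e$. Therefore $rw$
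satisfies the assumptions of \eqref{pkey.3}, and by induction
$rw=\rho\cdot y_1$ with $s'\in L(y_1)$. Then $w=\rho\cdot r\cdot y_1$
and $s'\in L(r\cdot y_1)$, as required.

Finally, let $\{s,e\}$ be symmetric. Since $s\notin D_L(w)$, not all
moves of our chain are braid moves. Let the first one which is not have
number $j+1$. Set $u=\rho_1\cdots\rho_j$ and $b=s_j$, and let $a$ be the
first letter of $\rho_{j+1}$. Then $\{a,b\}$ is directed, and
$s\cdot u=u\cdot b$ by \eqref{eq7}. Moreover, $w=u\cdot v$, where $v$
begins with $a$ and $b\in L(v)$.

Suppose that $e\notin D_L(u)$. Then $ew=u\cdot v'$, where $v'$ is
obtained from $v$ by erasing one letter. We have $s\in D_L(ew)$,
$s\notin D_L(u)$ and $su=ub$, so (C2) gives $b\in D_L(v')$. Hence $v'$
does not begin with $a$. The erased letter was therefore the first
letter of $v$, and $eu=ua$. This makes $se$ conjugate to $ba$ in $W$,
which is impossible since $se$ has finite order and $ba$ does not.

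Thus $e\in D_L(u)$. By Lemma~\ref{lribbon} we have $u=\rho\cdot u'$ and
$s'\in L(u'\cdot v)$. This completes the proof.
\end{proof}

\begin{corollary}\label{cstep}
Let $s\rho\Rightarrow\rho s'$ be a move and $w=\rho\cdot y$. Then
$s\in L(w)$ if and only if $s'\in L(y)$.
\end{corollary}

\begin{proof}
The ``if'' part follows from the definition. The ``only if'' part is
Proposition~\ref{pkey}\eqref{pkey.1} when $\rho$ is a letter, and
Proposition~\ref{pkey}\eqref{pkey.3} otherwise.
\end{proof}

\begin{remark}
The extra assumption in Proposition~\ref{pkey}\eqref{pkey.3} cannot be
dropped, as one sees from the element which is used in \cite{Kr} to
refute the cube condition. Let $aba=bab$, $ac=ca$ and
$cbc\Rightarrow bcb$. Then $w=a\cdot bc\cdot b\cdot ab=babcba$ satisfies
$c\in L(w)$ and $b\in D_L(w)$, but $w$ does not begin with $bc$.
\end{remark}

\section{Deletions}\label{s4}

For $x,y\in W$ and $s\in S$ we write
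\begin{displaymath}
x*s*y\to x*y\qquad\text{if }s\in L(y)\text{ or }s\in R(x).
\end{displaymath}
We denote by $\too$ the reflexive and transitive closure of $\to$, and
call $w'$ a {\em descendant} of $w$ if $w\too w'$. In this case
$w'\leq w$ by (C4). By \eqref{eq6} and its dual, $\to$ is compatible
with $*$ on both sides.

\begin{lemma}\label{lkernel}
The equivalence relation generated by $\to$ is the kernel of $\varphi$.
\end{lemma}

\begin{proof}
The relations \eqref{eq4} are instances of $\to$. Conversely, let
$s\rho\Rightarrow\rho s'$ be a move. If $s'y=y$ in $M$, then
$s\rho y=s\rho s'y=\rho s'y=\rho y$ in $M$. By induction along a chain,
$s\in L(y)$ implies $\varphi(s*y)=\varphi(y)$. The case $s\in R(x)$ is
dual.
\end{proof}

Let $L^+(v)$ be the union of the sets $L(v')$ over all descendants $v'$
of $v$. If $s\in L^+(v)$, then $s*v$ and $v$ have a common descendant.

\begin{lemma}\label{lplus}
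\begin{enumerate}[(i)]
\item\label{lplus.1} If $a,b\in L(v)$, then $h*v\too v$ for every
$h\in\langle a,b\rangle$.
\item\label{lplus.2} If $s\rho\Rightarrow\rho s'$ is a move and
$s'\in L^+(v)$, then $s\in L^+(\rho*v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For \eqref{lplus.1} we delete the letters of $h$ from right to left. In
\eqref{lplus.2} we may assume that $s'\in L(v)$. Let $e$ be the last
letter of $\rho$, so that $s\in\{e,s'\}$. If $e\in D_L(v)$, then
$\rho*v\too v$ by \eqref{lplus.1}, and $s\in L(v)$. If $s'\in D_L(v)$,
then $\rho*v=(\rho s')*v$ and we use \eqref{eq6}. Otherwise
$\rho*v=\rho\cdot v$ by (C3), and $s\in L(\rho\cdot v)$.
\end{proof}

Let $xsy$ be a reduced word. The displayed occurrence of $s$ will be
called an {\em $L$-letter} if $s\in L(y)$, and an {\em $R$-letter} if
$s\in R(x)$. In both cases we say that it is {\em deletable}, and call
$x*y$ its {\em result}. The result is strictly shorter than $xsy$.

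A braid move which does not involve a given deletable letter changes
neither its type nor its result. The other braid moves are dealt with by
the following lemma and its dual.

\begin{lemma}\label{lbraid}
Let $\Delta\Rightarrow\Delta'$ be a braid move and $\Delta z$ a reduced
word. Assume that $\Delta=\alpha s\beta$ with $s\in L(\beta z)$. Then
$\Delta'=\alpha't\beta'$ for some letter $t\in L(\beta'z)$, in such a
way that $\alpha*\beta\leq\alpha'*\beta'$ and the elements
$\alpha*\beta*z$ and $\alpha'*\beta'*z$ have a common descendant.
\end{lemma}

\begin{proof}
If $\alpha$ is empty, let $t$ be the last letter of $\Delta'$. If
$\beta$ is empty, let $t$ be the first letter of $\Delta'$. In both
cases $t$ is an $L$-letter by Corollary~\ref{cstep}, and
$\alpha*\beta=\alpha'*\beta'$.

Now let $\alpha$ and $\beta$ be non-empty. Suppose that
$\ell(\beta)\geq2$. By Proposition~\ref{pkey}\eqref{pkey.3}, the element
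$\beta z$ then begins with the alternating word of length
$\ell(\Delta)-1$ which properly extends $\beta$. So a letter of $\Delta$
is a left descent of $z$, although $\Delta z$ is reduced. This
contradiction shows that $\beta$ is a single letter, $e$.

By Proposition~\ref{pkey}\eqref{pkey.1} we have $s\in L(z)$. The word
$\Delta'$ ends with $s$, and we let $t$ be this last letter. Then
$\alpha*\beta=\alpha$, and $\alpha$ is a suffix of $\alpha'$ which ends
with $e$. Since $e,s\in L(ez)$, both $\alpha*z$ and $\alpha'*z$ have the
descendant $ez$ by Lemma~\ref{lplus}\eqref{lplus.1}.
\end{proof}

We call $w\in W$ {\em canonical} if it has no descendants other than
itself.

\begin{corollary}\label{cvisible}
If $w$ is canonical, then no reduced word for $w$ has a deletable
letter. If $w$ is not canonical, then every reduced word for $w$ has
one.
\end{corollary}

\begin{proof}
The first statement is clear. Let $w=x*s*y\neq x*y$ with, say,
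$s\in L(y)$. Then $s\notin D_L(y)$, so $w=x'\cdot s\cdot y$ by (C4).
Thus some reduced word for $w$ has a deletable letter. By (C1) and
Lemma~\ref{lbraid}, so do all of them.
\end{proof}

\section{The canonical form for elements of $M$}\label{s5}

We are now in a position to prove our main result.

\begin{theorem}\label{tmain}
Let $M$ be an arbitrary CI monoid.
\begin{enumerate}[(i)]
\item\label{tmain.1} Every element of $M$ equals $\varphi(w)$ for
exactly one canonical $w\in W$.
\item\label{tmain.2} The shortest words for this element of $M$ are
exactly the reduced words for $w$. In particular, any two of them are
connected by braid moves of symmetric pairs.
\item\label{tmain.3} A word is a shortest word for its value in $M$ if
and only if it is reduced in $W$ and has no deletable letter.
\end{enumerate}
\end{theorem}

\begin{proof}
Every $w\in W$ has a canonical descendant, because proper descendants
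are shorter. We prove by induction on $\ell(w)$ that this descendant is
unique, and denote it by $N(w)$. Fix a non-canonical $w$, and assume
that $N$ is defined on all shorter elements. Two such elements with a
common descendant have the same image under $N$. In particular,
\begin{equation}\label{eq8}
N(u*v)=N(u*N(v))\qquad\text{whenever }\ell(u*v)<\ell(w).
\end{equation}
The {\em value} of a deletable letter in a reduced word for $w$ is the
image of its result under $N$.

\begin{lemma}\label{lvalues}
All deletable letters in all reduced words for $w$ have the same value.
\end{lemma}

\begin{proof}
By Lemma~\ref{lbraid} and its dual, we can follow a deletable letter
through any braid move, keeping its type and its value. A letter outside
the factor which is being changed stays in its place, and a letter
inside this factor stays inside it. By (C1) it is therefore enough to
compare two deletable letters in one reduced word. If they occupy the
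same place, their results coincide. So let the word be
\begin{displaymath}
x\,s\,p\,t\,y,
\end{displaymath}
where $s$ has value $\lambda$ and $t$ has value $\mu$.

\smallskip
{\em Case 1: $s$ is an $R$-letter and $t$ is an $L$-letter.} Both
results have the descendant $x*p*y$, so $\lambda=\mu$.

\smallskip
{\em Case 2: $s$ and $t$ have the same type.} By duality we may assume
that both are $L$-letters. Applying braid moves to the right of $s$, and
following $t$ through them, we may assume that $pty$ is a chain
\eqref{eq5} for $s$. Let $z_i$ denote the part of this chain to the
right of $\rho_i$, so that $s_i\in L(z_i)$. The result of $s$ has the
descendant $x*p*y$, and the result of $t$ is $x*s*p*y$. Hence it is
enough to show that $s\in L^+(p*y)$.

If $t$ lies in $z$, this follows from \eqref{eq6}. If $t$ is the letter
$s_n$, then $s_n\in L(z)$ and we apply Lemma~\ref{lplus}\eqref{lplus.2}
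repeatedly. Finally, let $\rho_i=\alpha t\beta$. Then both letters of
the pair of the $i$-th move belong to $L(\beta z_i)$. Indeed, one of
them is $t$, and the other one is the first letter of $\beta$, or is
$s_i$ if $\beta$ is empty. By Lemma~\ref{lplus}\eqref{lplus.1} we get
$s_{i-1}\in L^+(\alpha*\beta z_i)$, and we apply
Lemma~\ref{lplus}\eqref{lplus.2} again.

\smallskip
{\em Case 3: $s$ is an $L$-letter and $t$ is an $R$-letter.} Suppose
that $\lambda\neq\mu$. Among all reduced words $xspty$ for $w$ in which
$s$ is an $L$-letter of value $\lambda$ and $t$ is an $R$-letter of
value $\mu$, choose one for which
\begin{displaymath}
d=x*p*y
\end{displaymath}
has maximal length. We will show that $N(d)=\mu$. Our choice is
self-dual, so the dual argument gives $N(d)=\lambda$, a contradiction.

As in Case~2, we turn $pty$ into a chain \eqref{eq5} for $s$. By the
dual of Lemma~\ref{lbraid}, this can only increase $d$ in the Bruhat
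order. By maximality, $d$ does not change. We have $n\geq1$ since our
word is reduced.

Assume that $s\rho_1\Rightarrow\rho_1s_1$ is a braid move, and apply it.
The new letter $s_1$ is an $L$-letter with the same result as $s$. If
$t$ was in $\rho_1$, we obtain an $R$-letter of value $\mu$ which
coincides with $s_1$ or precedes it. In view of Case~1, this contradicts
$\lambda\neq\mu$. So $t$ lies to the right of $\rho_1$, and we may
replace $s$ by $s_1$ without changing $d$. Repeating this, we may assume
that the first move of the chain belongs to a directed pair.

Set $x_i=xs\rho_1\cdots\rho_i$. We claim that
\begin{equation}\label{eq9}
s_i\notin R(x_i)\qquad\text{for }i=1,\dots,n.
\end{equation}
Suppose first that the $i$-th move belongs to a directed pair, as it
does for $i=1$. The only move of this pair has the left side
$s_{i-1}\rho_i$, which does not end with $s_i$. So \eqref{eq9} follows
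from the dual of Proposition~\ref{pkey}\eqref{pkey.2}. If the pair is
symmetric, then $\rho_is_i\Rightarrow s_{i-1}\rho_i$ is a move as well,
and \eqref{eq9} follows by induction from the dual of
Corollary~\ref{cstep}.

Now we consider the position of $t$. By \eqref{eq9}, it is not the
letter $s_n$. If $t$ lies in $z$, then $s\in L(p*y)$ and hence
$\mu=N(x*s*p*y)=N(d)$.

Let $\rho_i=\alpha t\beta$ with $i\geq2$, so that
$t\in R(x_{i-1}\alpha)$. If $\ell(\alpha)=1$, then $t=s_{i-1}$, and the
dual of Proposition~\ref{pkey}\eqref{pkey.1} gives
$s_{i-1}\in R(x_{i-1})$. If $\ell(\alpha)\geq2$, then by the dual of
Proposition~\ref{pkey}\eqref{pkey.3} the element $x_{i-1}\alpha$ ends
with the alternating word of length $\ell(\rho_i)$ which has $\alpha$ as
a proper suffix. This gives $s_{i-1}\in D_R(x_{i-1})$. Both conclusions
contradict \eqref{eq9}, so $\alpha$ is empty. Now either $\beta$ begins
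with $s_{i-1}$, or $\beta$ is empty and $s_{i-1}=s_i$. In both cases
$s_{i-1}\in L(\beta z_i)$. By Lemma~\ref{lplus}\eqref{lplus.2} we get
$s\in L^+(p*y)$, and again $\mu=N(d)$.

It remains to exclude the possibility that $\rho_1=\alpha t\beta$. Write
the first move as $[b,a;k]\Rightarrow[a,b;k]$, so that $s=b$. We claim
that $a\in R(x)$. If $\alpha$ is empty, then $a=t\in R(xb)$ and we use
the dual of Proposition~\ref{pkey}\eqref{pkey.1}. Otherwise the dual of
Proposition~\ref{pkey}\eqref{pkey.3} gives
\begin{displaymath}
x\cdot b\alpha=x'\cdot[b,a;k-1],\qquad a\in R(x').
\end{displaymath}
Here $b\alpha$ is a suffix of $[b,a;k-1]$. Hence either $x=x'$ or
$a\in D_R(x)$, and the claim follows.

Set $g=[b,a;k-2]$. Then $\rho_1=ag$ and $[b,a;k-1]=gs_1$. The result of
$s$ is $x*a*g*z_1$, which has the descendant $x*g*z_1$ as $a\in R(x)$.
If $\beta$ is non-empty, the result of $t$ is $x*g*z_1$ itself. If
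$\beta$ is empty, the result of $t$ is $x*g*s_1*z_1$, which has the
descendant $x*g*z_1$ as $s_1\in L(z_1)$. Thus $\lambda=\mu$, contrary to
our assumption. The lemma is proved.
\end{proof}

Let $\lambda$ be the common value given by Lemma~\ref{lvalues}. We still
have to consider the steps $x*s*y\to x*y$ in which the product $x*s*y$
is not reduced.

\begin{lemma}\label{lgeneral}
If $w\to w'$ and $w'\neq w$, then $N(w')=\lambda$.
\end{lemma}

\begin{proof}
By duality we may assume that $w=x*s*y$, $w'=x*y$ and $s\in L(y)$. Note
that $s\notin D_L(y)$. We use induction on $\ell(x)$. If $x=1$, then
$w'$ is the result of a deletable letter. Otherwise write $x=r\cdot x_1$
with $r\in S$, and set $w_1=x_1*s*y$ and $v=x_1*y$. Then $w=r*w_1$ and
$w'=r*v$.

Assume first that $w_1\neq w$, so that $w=r\cdot w_1$. By (C4) we can
write $w_1=x'\cdot s\cdot y$. Then $N(v)=N(w_1)=N(x'*y)$, and $r*x'*y$
is the result of a deletable letter in a reduced word for $w$. Using
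\eqref{eq8} twice, we get $N(w')=N(r*x'*y)=\lambda$.

Now let $w_1=w$. Then $r\in D_L(w)$ and $v\leq w'<w$, so $N(v)=\lambda$
by induction. Hence $N(w')=N(r*\lambda)$ and $r*\lambda\leq w'<w$. Take
a reduced word for $w$ which begins with $r$. By
Corollary~\ref{cvisible} it has a deletable letter. If the first letter
were the only one, then $rw$ would be canonical, by the same corollary.
We would get $\lambda=rw$ and $r*\lambda=w$, which is false. So some
other letter is deletable. Its result, $u$, satisfies $r*u=u$, and
\eqref{eq8} gives $N(r*\lambda)=N(r*u)=N(u)=\lambda$.
\end{proof}

By Lemma~\ref{lgeneral}, $\lambda$ is the only canonical descendant of
$w$, and the induction is complete. Thus $w\to w'$ always implies
$N(w)=N(w')$, and \eqref{tmain.1} follows from Lemma~\ref{lkernel}.

If a word of length $l$ has product $v$ in $(W,*)$, then
$l\geq\ell(v)\geq\ell(N(v))$. Both inequalities are equalities if and
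only if the word is a reduced word for $N(v)$. Together with (C1), this
proves \eqref{tmain.2}. Finally, \eqref{tmain.3} follows from
\eqref{tmain.2} and Corollary~\ref{cvisible}.
\end{proof}

\begin{remark}
If all pairs satisfy $\min(m(a,b),m(b,a))=2$, then all $\rho_i$ in a
chain are letters and all $s_i$ are equal. In this case our deletions
are those of \cite{KM,AD}, and Theorem~\ref{tmain} gives the normal
forms found there.
\end{remark}

\section{The word problem and other applications}\label{s6}

\begin{theorem}\label{tword}
For every CI monoid there is an algorithm which transforms a word of
length $l$ into a shortest word for the same element in time $O(l^5)$.
The word problem is solvable within the same time bound.
\end{theorem}

\begin{proof}
The group $W$ is shortlex automatic by \cite{BH}. Hence the shortlex
least reduced word for an element of $W$ can be computed in quadratic
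time, see \cite[Theorem~2.3.10]{Ep}. In particular, in time $O(l^2)$ we
can compute lengths and test whether an element begins with a given
word. Multiplying one letter at a time, we can compute a product in
$(W,*)$ in time $O(l^3)$.

To decide whether $s\in L(y)$ we proceed as follows. If $s\in D_L(y)$,
the answer is positive. Otherwise we look for a move
$s\rho\Rightarrow\rho s'$ such that $y=\rho\cdot y'$ for some $y'$. If
there is none, the answer is negative. If there is one, we replace
$(s,y)$ by $(s',y')$ and repeat. By Corollary~\ref{cstep} it does not
matter which move we take, so no backtracking is needed. There are at
most $l$ rounds, and the test takes time $O(l^3)$. The test for $R$ is
dual.

Given a word, we compute a reduced word for its product in $(W,*)$ and
test each of its letters. If one of them is deletable, we pass to its
result and start again. There are at most $l$ such passes, each taking
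time $O(l^4)$. By Corollary~\ref{cvisible} the final element is
canonical, and the statement follows from Theorem~\ref{tmain}.
\end{proof}

\begin{corollary}\label{cparabolic}
For $T\subset S$, the submonoid of $M$ generated by $T$ is the CI monoid
of the restriction of $m$ to $T\times T$.
\end{corollary}

\begin{proof}
The Coxeter group of the restricted matrix is the parabolic subgroup
$\langle T\rangle$ of $W$, and all reduced words for its elements are
words over $T$. Hence an element of $\langle T\rangle$ is canonical for
the restricted matrix if and only if it is canonical for $m$. Now apply
Theorem~\ref{tmain}\eqref{tmain.1}.
\end{proof}

For canonical elements the sets $L$ and $R$ have an intrinsic meaning.

\begin{proposition}\label{pfix}
Let $w$ be canonical and $s\in S$. Then $\varphi(s*w)=\varphi(w)$ if and
only if $s\in L(w)$. In particular, $\varphi(w)$ is a zero of $M$ if and
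only if $L(w)=R(w)=S$.
\end{proposition}

\begin{proof}
The ``if'' part follows from Lemma~\ref{lkernel}. Suppose that
$N(s*w)=w$ and $s\notin L(w)$. Then $s*w=s\cdot w$ is not canonical. A
reduced word for it which begins with $s$ has a deletable letter, and
this is not the first letter. So its result, $u$, satisfies
$s\in D_L(u)$. Since $\ell(u)\leq\ell(w)$ and $u\too w$, we have $u=w$.
Hence $s\in L(w)$, a contradiction.
\end{proof}

\begin{remark}\label{rorder}
Let $M=M_3$, see \eqref{eq3}, and write $i$ for $x_i$. The moves are
$212\Rightarrow121$, $323\Rightarrow232$, $13\Rightarrow31$ and
$31\Rightarrow13$. No braid move applies to the word $(2123)^j$. The
only letters of this word which can start a chain are the outer letters
of the factors $212$. Such a letter turns into $1$, passes at most one
$3$, and is then stopped by a $2$ or by an end of the word. So
$(2123)^j$ is canonical for every $j$, and we recover the result of
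\cite{Kr} that $M_3$ is infinite.

On the other hand, $M_3$ has a zero, see \cite{Kr}. For large $j$ the
word $(2123)^j$ contains a word for the zero as a subsequence, but it is
not equal to the zero. Hence $M_3$ has no partial order which is
compatible with multiplication and has $1$ as its least element. Thus
the Bruhat order has no analogue for CI monoids in general.
\end{remark}

For Coxeter monoids the Bruhat order shows that Green's relations are
trivial. By Remark~\ref{rorder} this argument does not extend, and we
leave the following questions open.

\begin{question}
Is every CI monoid $\mathcal{J}$-trivial?
\end{question}

\begin{question}
Is the word problem solvable in every AI monoid, that is in the monoid
given by the relations $[a,b;m(a,b)]=[b,a;m(b,a)]$ alone?
\end{question}

\section{Krammer's linear representation of $M$}\label{s7}

Let $A$ be the ring with generators $\xi_{ab}$, where $a\neq b$ are in
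$S$, and relations $[\xi_{ab},\xi_{ba};m(a,b)-1]=0$ for
$m(a,b)<\infty$. It is shown in \cite{Kr} that the formulae
\begin{displaymath}
v_a\,a=0,\qquad v_b\,a=v_b+\xi_{ba}v_a\quad(b\neq a)
\end{displaymath}
define a right action of $M$ on the free left $A$-module with basis
$\{v_a:a\in S\}$. Whether this action is faithful is left open there.

\begin{proposition}
Krammer's representation is not faithful for the Coxeter monoid of type
$A_3$.
\end{proposition}

\begin{proof}
Here $S=\{1,2,3\}$, $\xi_{13}=\xi_{31}=0$, and $\xi_{ij}\xi_{ji}=0$ for
$|i-j|=1$. Applying the letters of the word $12321$ one after another,
we get $v_1\mapsto0$ and
\begin{gather*}
v_2\mapsto v_2+\xi_{21}v_1\mapsto\xi_{21}v_1\mapsto\xi_{21}v_1
\mapsto\xi_{21}v_1\mapsto0,\\
v_3\mapsto v_3\mapsto v_3+\xi_{32}v_2\mapsto\xi_{32}v_2\mapsto0.
\end{gather*}
Hence both $12321$ and $123212$ act as zero. These are reduced words of
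different lengths, so they represent different elements of $M=(W,*)$.
\end{proof}

\end{document}
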